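\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,framed,geometry,times}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem*{open}{Open Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sh}{\mathtt{sh}}
\newcommand{\vc}{\mathtt{vc}}
\newcommand{\conv}{\mathtt{conv}}
\newcommand{\radon}{\mathtt{r}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\st}{{*}}
\newcommand{\ol}[1]{\overline{#1}}

\title{A Parity Argument Bounds the Radon Number\\ of Extremal Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
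\maketitle

\begin{abstract}
Chase, Chornomaz, Hanneke, Moran, and Yehudayoff showed that an extremal
class of VC dimension $d$ has Radon number, and hence dual VC dimension, at
most $2d+1$. They deduced that embedding a class in an extremal one can
raise its VC dimension exponentially. Their proof uses the collapsibility of
certain cube complexes and a Borsuk--Ulam theorem for maps into complexes.

We give a short proof of the same bound, starting from the definitions. It
consists of three brief inductions and one identity between sums of words
modulo $2$. It uses no topological spaces and no outside theorems. The
argument also yields a Radon partition into two parts of equal size. A
separate construction shows that $2d+1$ is attained for every $d$.
\end{abstract}

\section{Introduction and Main Results}

Behind a topological theorem there is often a finite set whose size is odd.
Sperner's lemma plays this role for Brouwer's theorem, and Ky Fan's lemma
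plays it for the Borsuk--Ulam theorem. When topology is applied to a finite
object, one may therefore hope to carry out the parity count on the object
itself, without building a space around it.

This note does so for a theorem of \citet{chase} in learning theory, which
limits how well arbitrary concept classes embed in extremal ones.
Theorems~\ref{t:a}, \ref{t:b}, and~\ref{t:c} below are their three main
results, under the same letters. Our contribution is a simpler proof.

\subsection{Extremal Classes and Sample Compression}

A \emph{class} is a set $\C\subseteq\{0,1\}^n$. Its elements, the
\emph{concepts}, are viewed both as binary words and as functions on $[n]$.
The class \emph{shatters} $X\subseteq[n]$ if every function $X\to\{0,1\}$ is
the restriction of a concept. We write $\sh(\C)$ for the family of shattered
sets and $\vc(\C)$ for the largest size of one. The inequality of
\citet{pajor} states that $|\C|\le|\sh(\C)|$.

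\begin{definition}[Extremal and Maximum Classes]
We call $\C$ \emph{extremal} when $|\C|=|\sh(\C)|$, and \emph{maximum} when
$|\C|=\sum_{i\le \vc(\C)}\binom ni$.
\end{definition}

For use in inductions, we agree that the empty class shatters nothing, is
extremal, and has VC dimension $-1$. The classes in the theorems are
non-empty.

Extremal classes have sample compression schemes of size equal to their VC
dimension \citep{mw}. A program going back to \citet{fw} aimed to compress
every class by placing it inside a maximum or extremal class of similar
dimension. The first theorem rules this out. (Schemes of near-quadratic size
have since been found by other means \citep{cai}.)

\begin{framed}
\begin{mainthm}{A}[\citealp{chase}]\label{t:a}
For each $d\ge1$, some class of VC dimension $d$ is contained in no extremal
class of VC dimension less than $2^d-1$.
\end{mainthm}
\end{framed}

\subsection{Dual VC Dimension}

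Concepts $c_1,\dots,c_k$ are \emph{dually shattered} if every
$I\subseteq[k]$ equals $\{i: c_i(x)=1\}$ for some coordinate $x$. The
\emph{dual VC dimension} $\vc^\star(\C)$ is the largest number of dually
shattered concepts in $\C$. It can be as large as $2^{\vc(\C)+1}-1$
\citep{assouad}; see Example~\ref{ex:universal}.

\begin{framed}
\begin{mainthm}{B}[\citealp{chase}]\label{t:b}
If $\C$ is extremal, then $\vc^\star(\C)\le 2\vc(\C)+1$.
\end{mainthm}
\end{framed}

To deduce Theorem~\ref{t:a}, take $\C$ with $\vc(\C)=d$ and
$\vc^\star(\C)=2^{d+1}-1$. Any extremal $\C'\supseteq\C$ then satisfies
$2^{d+1}-1\le\vc^\star(\C')\le2\vc(\C')+1$.

\subsection{Abstract Convexity}

\begin{definition}[Convex Sets and Radon Number]
A \emph{half-space} of $\C$ is a set $\{c\in\C: c(x)=b\}$, and a
\emph{convex set} is an intersection of half-spaces ($\C$ itself included).
The smallest convex set containing $P\subseteq\C$ is denoted $\conv\,P$.
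Concepts $c_1,\dots,c_k\in\C$ are \emph{Radon independent} if
$\conv\{c_i:i\in I\}$ and $\conv\{c_i:i\in J\}$ are disjoint whenever $(I,J)$
partitions $[k]$ into non-empty parts. The \emph{Radon number} $\radon(\C)$
is the largest such $k$.
\end{definition}

\begin{framed}
\begin{mainthm}{C}[\citealp{chase}, with equal parts added]\label{t:c}
If $\C$ is extremal and $d=\vc(\C)$, then
\[\radon(\C)\le 2d+1.\]
In fact, for any $c_1,\dots,c_{2d+2}\in\C$ there is a partition $(I,J)$ of
$[2d+2]$ with $|I|=|J|=d+1$ such that $\conv\{c_i:i\in I\}$ meets
$\conv\{c_i:i\in J\}$.
\end{mainthm}
\end{framed}

Dually shattered concepts are Radon independent, since the two parts of any
partition lie in complementary half-spaces. So $\vc^\star(\C)\le\radon(\C)$,
and Theorem~\ref{t:b} follows. The original statements of
Theorems~\ref{t:b} and~\ref{t:c} also contain elementary lower bounds, which
we include as Proposition~\ref{p:lower}.

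The earlier proofs that we know are all topological. \citet{chase} map the
boundary of a simplex into the cube complex of $\C$, using the
collapsibility theorem of \citet{chalopin}. They then triangulate the
complex, compose with a map of \citet{guilbault}, and invoke a coincidence
theorem of \citet{gjp}. \citet{cmw} obtain Theorem~\ref{t:b} from a bound on
the spherical dimension, proved by comparing the cube complex with the space
of realizable distributions. \citet{blondal} go through list replicability,
and their bound gives $\vc^\star\le2\vc+3$. Section~\ref{s:discussion} says
which earlier ideas our proof uses.

\paragraph{Organization.}
Section~\ref{s:main} contains the whole proof of Theorem~\ref{t:c} and does
not depend on later sections. Section~\ref{s:examples} gives examples,
including extremal classes that attain the bound. Section~\ref{s:proofs}
verifies them and proves the lower bounds. Section~\ref{s:discussion}
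compares the argument with its predecessors.

\section{Main Proof}\label{s:main}

We compute with words over the alphabet $\{\zero,\one,\st\}$.

\begin{definition}[Cubes and Chains]
A \emph{$j$-cube} is a word in $\{\zero,\one,\st\}^n$ with $j$ stars. It is
\emph{in} a class $K$ if every way of replacing the stars by bits gives a
concept of $K$. A \emph{$j$-chain in $K$} is a formal sum, modulo $2$, of
$j$-cubes in $K$. The \emph{boundary} $\partial q$ of a $j$-cube $q$ is the
sum of the $2j$ words obtained by replacing one star by a bit. We extend
$\partial$ to chains linearly, and concatenation of words bilinearly.
\end{definition}

For example,
$\partial(\st\st)=\zero\st+\one\st+\st\zero+\st\one$.
A \emph{$0$-cycle} is a $0$-chain with an even number of terms. For $j\ge1$,
a \emph{$j$-cycle} is a $j$-chain with boundary $0$. Three facts are
immediate.
\begin{itemize}
\item The boundary of a $(j+1)$-chain in $K$ is a $j$-cycle in $K$. Indeed,
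$\partial q$ has an even number of terms, and $\partial\partial q=0$ because
two stars can be replaced in either order.
\item Concatenation obeys the product rule
$\partial(yz)=(\partial y)z+y(\partial z)$.
\item If $j>\vc(K)$, the only $j$-chain in $K$ is $0$, because $K$ shatters
the star positions of each of its cubes.
\end{itemize}

The proof rests on two lemmas. The first is where extremality enters.

\begin{lemma}[Filling]\label{l:fill}
Let $K$ be a convex subset of an extremal class. Then every $j$-cycle in $K$
is the boundary of a $(j+1)$-chain in $K$.
\end{lemma}

The second concerns words of length $2n$. Let
$D=\{ab: a,b\in\{0,1\}^n,\ a\ne b\}$. For cubes $p,q$ of length $n$, put
$\ol{pq}=qp$, and extend this \emph{swap} linearly to chains. It commutes
with $\partial$.

\begin{lemma}[Parity]\label{l:parity}
For $0\le j\le m$, let $h_j$ be a $j$-chain in $D$. Suppose that $h_0$ has
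an odd number of terms, and that
\begin{equation}\label{e:ladder}
\partial h_j=h_{j-1}+\ol{h_{j-1}}
\end{equation}
for $1\le j\le m$. Then $h_m\ne\ol{h_m}$.
\end{lemma}

We first derive the theorem and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{t:c}]
Given $c_1,\dots,c_{2d+2}\in\C$, add a spare concept $c_{2d+3}=c_1$. For
each non-empty $I\subseteq[2d+3]$ we choose an $(|I|-1)$-chain $z_I$ in
$\conv\{c_i:i\in I\}$ such that, with $z_\emptyset=0$,
\begin{equation}\label{e:z}
\partial z_I=\sum_{i\in I}z_{I\setminus\{i\}}.
\end{equation}
Start with $z_{\{i\}}=c_i$ and continue in order of size. The right side
of~\eqref{e:z} is a cycle in $\conv\{c_i:i\in I\}$. For $|I|=2$ it is a sum
of two concepts, and for $|I|>2$ its boundary contains each
$z_{I\setminus\{i,i'\}}$ twice. So Lemma~\ref{l:fill} supplies $z_I$. Since
$\vc(\C)=d$,
\begin{equation}\label{e:vanish}
z_I=0\quad\text{whenever } |I|\ge d+2.
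\end{equation}

For $0\le j\le2d+1$, define the $j$-chain
\begin{equation}\label{e:h}
h_j=\sum_{\substack{I\sqcup J=[j+2]\\ j+2\in I}}z_I\,z_J .
\end{equation}
Then $h_0=c_2c_1$ has one term. We check~\eqref{e:ladder} for
$1\le j\le 2d+1$. By the product rule and~\eqref{e:z}, $\partial h_j$ has
one summand $z_{I\setminus\{i\}}\,z_{J\setminus\{i\}}$ for each pair $(I,J)$
in~\eqref{e:h} and each $i\in[j+2]$. If $i\ne j+2$, moving $i$ to the other
part gives the same summand, so these cancel in pairs. If $i=j+2$, the pair
$(I\setminus\{i\},J)$ runs once through all ordered partitions of $[j+1]$.
Those with $j+1$ in the first part contribute $h_{j-1}$, and the others
contribute $\ol{h_{j-1}}$. This proves~\eqref{e:ladder}.

Every partition of $[2d+3]$ into two parts has a part of size at least
$d+2$. Thus $h_{2d+1}=0$ by~\eqref{e:vanish}, and~\eqref{e:ladder} gives
\[h_{2d}=\ol{h_{2d}}.\]
By Lemma~\ref{l:parity}, one of $h_0,\dots,h_{2d}$ is not a chain in $D$.
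Hence there are disjoint $I,J\subseteq[2d+2]$ such that a cube of $z_I$ and
a cube of $z_J$ share a concept. That concept lies in both
$\conv\{c_i:i\in I\}$ and $\conv\{c_i:i\in J\}$. Finally, $|I|,|J|\le d+1$
by~\eqref{e:vanish}, so $I$ and $J$ can be enlarged to a partition of
$[2d+2]$ into equal parts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:parity}]
No cube of the form $pp$ is in $D$, so the swap splits the cubes in $D$ into
pairs. A chain in $D$ that equals its swap is a union of such pairs. It
therefore has an even number of terms, and equals $g+\ol g$ for some chain
$g$ in $D$. This settles the case $m=0$.

Let $m\ge1$, and suppose that $h_m=g+\ol g$. Put $h'=h_{m-1}+\partial g$.
Then
\[h'+\ol{h'}=\partial h_m+\partial(g+\ol g)=0.\]
Since $\partial g$ is a cycle in $D$, the sequence $h_0,\dots,h_{m-1}$ still
satisfies the hypotheses when its last member is replaced by $h'$. This
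contradicts the lemma for $m-1$.
\end{proof}

For Lemma~\ref{l:fill} we need some standard closure properties
\citep{br,bcdk}, whose proof we include. For $K\subseteq\{0,1\}^n$ with
$n\ge1$, let $K_0=\{a:a\zero\in K\}$ and $K_1=\{a:a\one\in K\}$. By the
definition of shattering,
\begin{equation}\label{e:sh}
\sh(K)=\sh(K_0\cup K_1)\ \sqcup\
\bigl\{X\cup\{n\}:X\in\sh(K_0)\cap\sh(K_1)\bigr\}.
\end{equation}

\begin{lemma}\label{l:closure}
If $K$ is extremal, then so are $K_0$, $K_1$, $K_0\cup K_1$, $K_0\cap K_1$,
and all convex subsets of $K$. If in addition $K_0$ and $K_1$ are non-empty,
then they intersect.
\end{lemma}

\begin{proof}
We have
\begin{align*}
|K|&=|K_0|+|K_1|\le|\sh(K_0)|+|\sh(K_1)|\le|\sh(K)|,\\
|K|&=|K_0\cup K_1|+|K_0\cap K_1|
\le|\sh(K_0\cup K_1)|+|\sh(K_0\cap K_1)|\le|\sh(K)|.
\end{align*}
In each line the first inequality is Pajor's, and the second follows
from~\eqref{e:sh} and the monotonicity of $\sh$. (The first line is also the
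proof of Pajor's inequality by induction on $n$.) For extremal $K$, equality
holds throughout. So the four classes are extremal, and
$\sh(K_0\cap K_1)=\sh(K_0)\cap\sh(K_1)$. If $K_0$ and $K_1$ are non-empty,
this family contains the empty set, so $K_0\cap K_1$ is non-empty.

After reordering coordinates, a half-space of $K$ is $K_0$ or $K_1$ with a
constant coordinate appended, so it is extremal. Every convex subset is
reached by repeatedly passing to a half-space.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:fill}]
By Lemma~\ref{l:closure} it suffices to treat extremal
$K\subseteq\{0,1\}^n$. We use induction on $n$. For $n=0$ the only cycle is
$0$. For $n\ge1$, sort the cubes of a $j$-cycle $z$ by their last letter:
\[z=v_0\zero+v_1\one+w\st .\]
Here $v_b$ is a $j$-chain in $K_b$, and $w$ is a $(j-1)$-chain in
$K_0\cap K_1$, with $w=0$ if $j=0$. From $\partial z=0$ we get
$\partial v_0=\partial v_1=w$. We claim that some $j$-chain $u$ in
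$K_0\cap K_1$ has $\partial u=w$ and makes both $v_0+u$ and $v_1+u$ cycles.
\begin{itemize}
\item If $j\ge1$, then $w=\partial v_0$ is a cycle in the extremal class
$K_0\cap K_1$, and induction gives $u$.
\item If $j=0$, the numbers of terms of $v_0$ and $v_1$ have the same
parity. If both are even, take $u=0$. If both are odd, then $K_0$ and $K_1$
are non-empty, and we take $u$ to be any concept of $K_0\cap K_1$.
\end{itemize}
By induction, $v_b+u=\partial y_b$ for a $(j+1)$-chain $y_b$ in $K_b$. Then
$y_0\zero+y_1\one+u\st$ is a $(j+1)$-chain in $K$, and its boundary is
\[(v_0+u)\zero+(v_1+u)\one+w\st+u\zero+u\one=z.\qedhere\]
\end{proof}

\section{Examples}\label{s:examples}

The first example is the standard class used for Theorem~\ref{t:a}.

\begin{example}[Universal class]\label{ex:universal}
The class $\U_k=\{c_1,\dots,c_k\}$ has one coordinate for each
$I\subseteq[k]$, and $c_i(I)=1$ exactly when $i\in I$. It satisfies:
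\begin{enumerate}
\item $\vc^\star(\U_k)=k$,
\item $\vc(\U_k)=\lfloor\log_2k\rfloor$.
\end{enumerate}
The first item holds by definition. For the second, shattering $d$
coordinates takes $2^d$ concepts. Conversely, if $k\ge2^d$, list $\{0,1\}^d$
as $t_1,\dots,t_k$, allowing repetitions. The $d$ coordinates
$\{i:t_i(x)=1\}$, for $x\in[d]$, are then shattered. Theorem~\ref{t:a} uses
$k=2^{d+1}-1$.
\end{example}

\citet{chase} showed that $2d+1$ is attained for $d=1$. Their Open
Questions~2 and~3 ask whether it is attained for all $d$, by extremal or by
maximum classes. The next example answers both questions for extremal
classes.

\begin{example}[Tightness]\label{ex:tight}
By Proposition~\ref{p:tight} below, $\U_{2d+1}$ lies in an extremal class
$\C$ with $\vc(\C)\le d$. Since
$2d+1\le\vc^\star(\C)\le\radon(\C)\le2\vc(\C)+1$, this class satisfies:
\begin{enumerate}
\item $\vc(\C)=d$,
\item $\vc^\star(\C)=\radon(\C)=2d+1$.
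\end{enumerate}
\end{example}

Our construction does not settle the other half of these questions.

\begin{open}[\citealp{chase}]
Do maximum classes attain the bounds of Theorems~\ref{t:b} and~\ref{t:c} in
every dimension?
\end{open}

\section{Proofs and Analysis of Examples}\label{s:proofs}

\begin{proposition}[Example~\ref{ex:tight}]\label{p:tight}
Any $c_1,\dots,c_{2d+1}\in\{0,1\}^n$ lie in an extremal class of VC
dimension at most $d$.
\end{proposition}

\begin{proof}
By induction on $n$, we build extremal classes $E_S\subseteq\{0,1\}^n$, one
for each $S\subseteq[2d+1]$, such that
\[c_i\in E_{\{i\}},\qquad E_S\subseteq E_T\ \text{ for } S\subseteq T,
\qquad \vc(E_S)\le\min(|S|-1,d).\]
The required class is $E_{[2d+1]}$. For $n=0$, let $E_\emptyset$ be empty,
and let every other $E_S$ consist of the empty word.

For $n\ge1$, take classes $E_S$ for the concepts with their last letters
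deleted. Exchanging the two labels of the last coordinate if necessary, we
may assume that $I=\{i:c_i(n)=1\}$ has at most $d$ elements. Put
\[E'_S=\begin{cases}
E_S\times\{1\}&\text{if } S\subseteq I,\\
(E_S\times\{0\})\cup(E_{S\cap I}\times\{1\})&\text{otherwise.}
\end{cases}\]
Then $c_i\in E'_{\{i\}}$. For $S\subseteq T$ we have $E'_S\subseteq E'_T$.
This is clear if $T\subseteq I$. Otherwise it holds because $E'_S$ is always
contained in $(E_S\times\{0\})\cup(E_{S\cap I}\times\{1\})$.

If $S\subseteq I$, then $E'_S$ has the same size and shattered sets as
$E_S$. Otherwise, since $E_{S\cap I}\subseteq E_S$, formula~\eqref{e:sh}
gives $|\sh(E'_S)|=|\sh(E_S)|+|\sh(E_{S\cap I})|=|E'_S|$. The newly
shattered sets have size at most
$\vc(E_{S\cap I})+1\le|S\cap I|\le\min(|S|-1,d)$.
\end{proof}

For completeness, we finish with the lower bounds that accompany
Theorems~\ref{t:b} and~\ref{t:c} in \citet{chase}. These were already
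elementary. The arguments are theirs and, for the first item, Assouad's.

\begin{proposition}[Lower Bounds]\label{p:lower}
Let $\C\subseteq\{0,1\}^n$ be non-empty, and let $d=\vc(\C)$.
\begin{enumerate}
\item If $d\ge1$, then $\vc^\star(\C)\ge\lfloor\log_2d\rfloor$.
\item $\radon(\C)\ge\lfloor\log_2(2d+2)\rfloor$, with equality if
$\C=\{0,1\}^n$.
\item If $\C\ne\{0,1\}^n$ is maximum, then $\radon(\C)\ge d+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
When choosing $c_1,\dots,c_k\in\C$, we may prescribe the set
$\{i:c_i(x)=1\}$ freely at each of $d$ shattered coordinates $x$. If
$2^k\le d$, we can prescribe every subset of $[k]$, which gives item~1. If
$2^{k-1}-1\le d$, we can prescribe one side of every partition of $[k]$ into
two non-empty parts, which gives the inequality in item~2. In the full cube,
two disjoint non-empty convex sets are subcubes with opposite bits in some
coordinate. So $k$ Radon independent concepts need a different coordinate
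for each partition, and $2^{k-1}-1\le n=d$.

For item~3, Pajor's inequality shows that $\C$ is extremal and shatters all
sets of size at most $d$. As $d<n$, we can fix $X\subseteq[n]$ of size
$d+1$. Deleting a coordinate preserves extremality by
Lemma~\ref{l:closure}. So the restriction of $\C$ to $X$ has $2^{d+1}-1$
elements, and it misses exactly one pattern $t$. For $x\in X$, choose
$c_x\in\C$ whose restriction to $X$ differs from $t$ at $x$ alone. For a
partition $(I,J)$ of $X$, every concept in $\conv\{c_x:x\in I\}$ agrees with
$t$ on $J$, and every concept in $\conv\{c_x:x\in J\}$ agrees with $t$ on
$I$. A common concept would realize $t$, so the $c_x$ are Radon independent.
\end{proof}

\section{Discussion of the Main Proof}\label{s:discussion}

Although Section~\ref{s:main} is a finite computation, its ingredients have
topological origins. Filling in the faces of a simplex one at a time, each
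inside the convex hull of its vertices, is the plan of \citet{chase}. The
chains $z_I$ take the place of their continuous map. Replacing maps by
chains modulo $2$ in Helly and Radon problems is a method of \citet{goaoc}
and \citet{patakova}. Lemma~\ref{l:parity} is the familiar algebraic core of
the Borsuk--Ulam theorem, in the style of Smith theory and of
\citet{walker}, with the chains $h_j$ as hemispheres. Lemma~\ref{l:fill}
says that the cube complex of an extremal class is acyclic modulo $2$. This
is known, since the complex is even collapsible \citep{chalopin}, and our
proof of it is a Mayer--Vietoris induction written out on words. Outside the
main proof, the step from $E_S$ to $E'_S$ in Proposition~\ref{p:tight} is a
peripheral expansion, an operation used for extremal completions by
\citet{ckp}.

The proof is shorter than the original for three reasons. First, only cycles
need to be filled, and that follows from the equality case of Pajor's
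induction. Collapsibility and the extension of continuous maps drop out.
Second, formula~\eqref{e:h} writes the hemispheres directly as sums of pairs
of cubes, so no sphere, triangulation, or auxiliary map is needed.

Third, the spare concept replaces the coincidence theorem of \citet{gjp},
from which the original proof takes its constant. Comparing dimensions shows
only that $h_{2d+1}=0$, and applying Lemma~\ref{l:parity} to that chain
would give $\radon(\C)\le2d+2$. But the identity~\eqref{e:ladder} holds for
any list of concepts, even one with repetitions. So the vanishing of
$h_{2d+1}$ already makes $h_{2d}$ equal to its swap, and $h_{2d}$ involves
only the first $2d+2$ concepts. This saves one more concept, and by
Example~\ref{ex:tight} no further saving is possible.

\end{document}
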